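\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\DiCay}{DiCay}

\title[Unstable circulants of square-free order]{An elementary proof of the classification of unstable circulants of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bychawski's theorem that every non-trivially unstable circulant of square-free order has Wilson type (C.1) or (C.4). The multiplier required by (C.4) is read off directly from an automorphism of the double cover.
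\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs and groups in this paper are finite, and abelian groups are written additively. For any subset $S$ of an abelian group $G$, the digraph $\DiCay(G,S)$ has vertex set $G$ and an arc from $u$ to $v$ whenever $v-u\in S$. Loops are allowed. If $S=-S$ and $0\notin S$, this is a simple graph, denoted $\Cay(G,S)$. For $G=\Z_n$ it is called a \textit{circulant}. For an integer $l$ we put $lS=\{ls\mid s\in S\}$.

The \textit{double cover} $\Gamma\times K_2$ of a graph $\Gamma$ has vertices $(x,i)$, where $x$ is a vertex of $\Gamma$ and $i\in\Z_2$. Its edges join $(x,0)$ to $(x',1)$ for adjacent $x$ and $x'$. The graph $\Gamma$ is \textit{unstable} if $\Aut(\Gamma\times K_2)$ is larger than $\Aut(\Gamma)\times\Aut(K_2)$. It is \textit{non-trivially unstable} if, in addition, it is connected and nonbipartite and distinct vertices have distinct neighbourhoods.

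Wilson \cite{Wilson} proposed four conditions, (C.1)--(C.4), to account for the non-trivially unstable circulants. A corrected list, and examples showing that it is incomplete for general orders, can be found in \cite{HMM}. Odd orders admit no such circulants, by Fernandez and Hujdurovi\'c \cite{FH}; see also Morris \cite{Morris}. Orders $2p$ were settled in \cite{HMM}, and orders $2p^e$ by Hujdurovi\'c and Kov\'acs \cite{HK}.

Square-free orders were settled by Bychawski \cite{Bychawski}, whose proof is the only earlier one we know. It starts from a structure theorem for Schur rings \cite{HK} and develops a theory of chain automorphisms. It then uses the list of primitive groups with a regular cyclic subgroup, which rests on the classification of finite simple groups, and computes first cohomology groups case by case. It ends with Muzychuk's theorem on isomorphisms of circulants. Our proof uses none of these results. It needs only matrices over $\F_p$ and one induction.

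Sections \ref{sec:carried} and \ref{sec:burnside} contain one lemma each. In Section \ref{sec:multiplier} we combine them to obtain the following.

\begin{thm}\label{thm:multiplier}
Let $G=V\times\prod_{p\in\Pi}\Z_p$, where $V$ is an abelian group and $\Pi$ is a finite set of primes not dividing $|V|$. Let $\sigma$ be a permutation of $G$ which fixes every element of $V$. For $p\in\Pi$ let $e_p\in G$ be the element $1$ of the factor $\Z_p$. Let $l_p$ be the $\Z_p$-coordinate of $\sigma(e_p)$ if this is nonzero, and let $l_p=1$ otherwise. Choose a positive integer $l$ with
$$
l\equiv 1 \pmod{|V|}\qquad\text{and}\qquad l\equiv l_p \pmod p\quad\text{for all }p\in\Pi .
$$
If $S,S'\subseteq G$ and $\sigma$ is an isomorphism from $\DiCay(G,S)$ to $\DiCay(G,S')$, then $S'=lS$.
\end{thm}

For trivial $V$ this reproves, with an explicit multiplier, Muzychuk's theorem \cite{Muzychuk} that \'Ad\'am's conjecture holds for square-free orders. The explicit choice is what makes the proof short. Since $l$ depends on $\sigma$ but not on $S$, every use of the induction hypothesis returns the same multiplier. To our knowledge this form of the statement is new, as is the commutator argument of Section \ref{sec:burnside}. The other ingredients have earlier sources, which we name where they are used.

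In Section \ref{sec:main} we apply Theorem \ref{thm:multiplier} to the double cover itself, with $V\cong\Z_2\times\Z_2$, and deduce the classification.

\begin{thm}[{\cite[Theorem 1.4]{Bychawski}}]\label{thm:main}
Suppose that $n$ is even and square-free, and that $\Gamma=\Cay(\Z_n,S)$ is connected and nonbipartite. Then $\Gamma$ is unstable if and only if at least one of the following holds:
\begin{enumerate}[i.]
\item $(S\cap 2\Z_n)+h=S\cap 2\Z_n$ for some nonzero $h\in 2\Z_n$;
\item $lS=S+\frac n2$ for some positive integer $l$ coprime to $n$.
\end{enumerate}
\end{thm}

Conditions i and ii are Wilson's (C.1) and (C.4). Our argument also covers odd square-free orders, so it gives the following as well.

\begin{cor}[{\cite[Corollary 1.5]{Bychawski}}]\label{cor:wilson}
Every non-trivially unstable circulant of square-free order has Wilson type (C.1) or (C.4).
\end{cor}

We do not address the conjectured extension to all orders $n\equiv2\pmod 4$ \cite[Conjecture 1.6]{Bychawski}.

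\section{Sets carried by a permutation}\label{sec:carried}

In this section $G$ is an abelian group and $\sigma$ is a permutation of $G$ with $\sigma(0)=0$.

\begin{defi}
For $S,S'\subseteq G$ we say that $\sigma$ \textit{carries} $S$ to $S'$, and write $S\to S'$, if $\sigma$ is an isomorphism from $\DiCay(G,S)$ to $\DiCay(G,S')$. In other words,
$$
v-u\in S\iff \sigma(v)-\sigma(u)\in S'\qquad\text{for all }u,v\in G.
$$
\end{defi}

We write $\sd$ for symmetric difference and $\langle S\rangle$ for the subgroup generated by $S$.

\begin{obs}\label{obs:basic}
Suppose that $S\to S'$ and $T\to T'$. Then
\begin{enumerate}[i.]
\item $\sigma(S)=S'$;
\item $G\setminus S\to G\setminus S'$ and $S\cap T\to S'\cap T'$, and likewise for $\cup$ and $\sd$;
\item $\langle S\rangle\to\langle S'\rangle$;
\item if $H\le G$ and $\sigma(H)=H$, then $\sigma|_H$ carries $S\cap H$ to $S'\cap H$.
\end{enumerate}
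\end{obs}

\begin{proof}
For i take $u=0$. Parts ii and iv are immediate from the definition. Part iii holds because $v-u\in\langle S\rangle$ exactly when $u$ and $v$ lie in the same connected component of $\DiCay(G,S)$.
\end{proof}

Let $p$ be a prime. The group algebra $\F_p[G]$ has a basis $\{z^w\mid w\in G\}$ with $z^uz^v=z^{u+v}$. We regard it as a commutative algebra of $G\times G$ matrices, by identifying $\sum_w c_wz^w$ with the matrix whose $(u,v)$ entry is $c_{v-u}$. Then $A_S=\sum_{s\in S}z^s$ is the adjacency matrix of $\DiCay(G,S)$.

For any $G\times G$ matrix $X$ and any permutation $\tau$ of $G$, let $X^\tau$ be the matrix with $(u,v)$ entry $X_{\tau(u),\tau(v)}$. The map $X\mapsto X^\tau$ is conjugation by a permutation matrix, so it respects sums and products. The relation $S\to S'$ says that $(A_{S'})^\sigma=A_S$.

\begin{defi}
Suppose that $G=K\times\Z_p$ with $p\nmid|K|$, and identify $K$ with $K\times\{0\}$. The \textit{layers} of $S\subseteq G$ are the sets $S_y=\{x\in K\mid (x,y)\in S\}$ for $y\in\Z_p$. We call $S$ \textit{$p$-rational} if $S_y=S_1$ for all $y\ne0$, and we put
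$$
S^{[p]}=\{x\in K\mid x\text{ lies in some, but not all, of the }p\text{ layers of }S\}.
$$
\end{defi}

The next lemma is a version for isomorphisms of Schur's two theorems on multipliers \cite[Theorem 23.9]{Wielandt}, with the classical proof. These tools were applied to stability in \cite{Morris} and \cite{HK}.

\begin{lem}\label{lem:schur}
Suppose that $S\to S'$.
\begin{enumerate}[i.]
\item If $t$ is a positive integer coprime to $|G|$, then $tS\to tS'$.
\item If $G=K\times\Z_p$ for a prime $p\nmid|K|$, then $S^{[p]}\to (S')^{[p]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q$ be a power of any prime $p$. In $\F_p[G]$ we have $A_S^q=\sum_{s\in S}z^{qs}$. Since $(A_{S'}^q)^\sigma=A_S^q$, the permutation $\sigma$ carries the support of $A_S^q$ to the support of $A_{S'}^q$.

If $q=p$ does not divide $|G|$, these supports are $pS$ and $pS'$. Applying this to the prime factors of $t$ in turn gives i.

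For ii choose $q>1$ with $q\equiv1\pmod{|K|}$, so that $q\cdot(x,y)=(x,0)$. Then $A_S^q$ is supported in $K$, and its coefficient at $x\in K$ is the number of layers containing $x$, taken modulo $p$. Its support is therefore $S^{[p]}$. The same applies to $S'$.
\end{proof}

\section{A lemma of Burnside type}\label{sec:burnside}

For trivial $L$ and $S=S'$, the lemma below is the main step in Schur's proof of Burnside's theorem on permutation groups of prime degree. From M\"uller's version of that proof \cite{Muller} we borrow the passage to the complement and the use of the first nonzero power sum. Invariant spaces of polynomial functions come from Wielandt's proof of the same theorem; see the references in \cite{Muller}.

\begin{lem}\label{lem:burnside}
Let $G=L\times\Z_p$, where $L$ is abelian and $p$ is a prime not dividing $|L|$. Let $\sigma$ be a permutation of $G$ which fixes $0$ and carries $S$ to $S'$. Suppose that there is a permutation $f$ of $\Z_p$ with $\sigma(L\times\{y\})=L\times\{f(y)\}$ for all $y$. If $S$ is not $p$-rational, then $f(y)=f(1)y$ for all $y$.
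\end{lem}

\begin{proof}
Since $S$ is not $p$-rational, there is $x_0\in L$ for which $B=\{y\ne0\mid x_0\in S_y\}$ is a nonempty proper subset of $\Z_p\setminus\{0\}$. In particular $p$ is odd. Replacing $S$ and $S'$ by their complements if necessary, we may assume that $1\le|B|\le(p-1)/2$.

Write $f$ as a polynomial over $\F_p$ of degree $d\le p-1$. As $f(0)=0$, it suffices to show that $d\le1$. Suppose that $d\ge2$.

Put $A=A_S$ and $A'=A_{S'}$ in $\F_p[G]$. Let $\partial$ be the linear map on $\F_p[G]$ defined by $\partial z^{(x,y)}=y\,z^{(x,y)}$. It is a derivation, because $(x,y)\mapsto y$ is additive. We show that $(\partial A)^2$ is both zero and nonzero.

\medskip
\textit{Step 1: $(\partial A)^2=0$.} Let $Y$ be the diagonal matrix with entry $y$ at the vertex $(x,y)$, and write $[X,Z]=XZ-ZX$. Comparing entries gives $[X,Y]=\partial X$ for all $X\in\F_p[G]$. Since $\F_p[G]$ is commutative, it follows that
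\begin{equation}\label{eq:comm}
[X,[X,Y]]=0\qquad\text{for all }X\in\F_p[G].
\end{equation}
Let $\Phi$ be the vector space of all polynomials $\varphi$ over $\F_p$ such that $[A,[A,\varphi(Y)]]=0$. It has three properties.
\begin{itemize}
\item It contains all polynomials of degree at most $1$, by \eqref{eq:comm}.
\item It contains $f$. Indeed, $[A',[A',Y]]=0$ by \eqref{eq:comm}, while $(A')^\sigma=A$ and $Y^\sigma=f(Y)$.
\item If it contains $\varphi(y)$, it contains $\varphi(y+1)-\varphi(y)$. Indeed, the translation $\tau$ by $(0,1)$ satisfies $A^\tau=A$ and $Y^\tau=Y+I$.
\end{itemize}
For $1\le\deg\varphi\le p-1$ the last operation lowers the degree by exactly one. Applying it $d-2$ times to $f$, we find a polynomial of degree $2$ in $\Phi$. Hence $y^2\in\Phi$. As $A$ commutes with $\partial A$, this gives
$$
0=[A,[A,Y^2]]=[A,\,(\partial A)Y+Y(\partial A)]=2(\partial A)^2 ,
$$
and the claim follows because $p$ is odd.

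\medskip
\textit{Step 2: $(\partial A)^2\ne0$.} Let $\rho:\F_p[G]\to\F_p[L]$ be the algebra homomorphism $z^{(x,y)}\mapsto z^x$. For $j\ge1$ put
$$
\mu_j=\rho(\partial^jA)=\sum_{(x,y)\in S}y^jz^x .
$$
The coefficient of $z^{x_0}$ in $\mu_j$ is $\sum_{y\in B}y^j$. The Vandermonde matrix $(y^j)_{y\in B,\,1\le j\le|B|}$ is invertible, so this coefficient is nonzero for some $j\le|B|$. Thus the least $k\ge1$ with $\mu_k\ne0$ satisfies $k\le(p-1)/2$. By the Leibniz rule,
$$
\rho\Bigl(\partial^{2k-2}\bigl((\partial A)^2\bigr)\Bigr)=\sum_{i=0}^{2k-2}\binom{2k-2}{i}\mu_{i+1}\,\mu_{2k-1-i}=\binom{2k-2}{k-1}\mu_k^2 ,
$$
since every other term has a factor $\mu_j$ with $1\le j<k$. The last binomial coefficient is nonzero in $\F_p$, as $2k-2<p$. The $p$-th power map of $\F_p[L]$ is linear and permutes the basis, as $p\nmid|L|$. So $\mu_k^p\ne0$, and therefore $\mu_k^2\ne0$. Hence $(\partial A)^2\ne0$, contradicting Step 1.
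\end{proof}

\section{The multiplier of an isomorphism}\label{sec:multiplier}

We now prove Theorem \ref{thm:multiplier}, one prime at a time. The subgroups $L$ and $M$ below, the division into two cases, and the use of $p$-th powers to isolate layers have close counterparts in the work of Muzychuk and Somlai on Schur rings \cite{MS}. The isolation of layers is also related to the replacement property of \cite{Bychawski}.

\begin{proof}[Proof of Theorem \ref{thm:multiplier}]
Note that $\sigma(0)=0$ and that $l$ is coprime to $|G|$. Put $E=lS\sd S'$. Both $\sigma$ and multiplication by $l$ fix $V$ pointwise, and $\sigma(S)=S'$, so $E\cap V=\varnothing$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
E+e_p=E\qquad\text{for every }p\in\Pi .
\end{equation}
Indeed, $E$ is then a union of cosets of $\prod_{p\in\Pi}\Z_p$. Each such coset meets $V$, so $E=\varnothing$.

We use induction on $|\Pi|$. For $\Pi=\varnothing$ there is nothing to prove. Otherwise fix $p\in\Pi$, write $G=K\times\Z_p$, and put
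$$
L=\langle S^{[p]}\rangle\le K,\qquad L'=\langle (S')^{[p]}\rangle\le K .
$$
By Lemma \ref{lem:schur} and Observation \ref{obs:basic} we have $L\to L'$ and $\sigma(L)=L'$. Hence $|L|=|L'|$ and $L\cap V=L'\cap V$. Every subgroup of $G$ is the product of its intersection with $V$ and of those factors $\Z_r$, $r\in\Pi$, for which $r$ divides its order. Therefore $L=L'$.

This description of subgroups also shows that $L$, $\sigma|_L$ and the same integer $l$ satisfy the hypotheses of the theorem, with $L\cap V$ in place of $V$ and with fewer primes. By induction,
\begin{equation}\label{eq:ind}
\text{if $R,R'\subseteq L$ and $\sigma|_L$ carries $R$ to $R'$, then $R'=lR$.}
\end{equation}

Choose a positive integer $t\equiv1\pmod{|K|}$ which is a primitive root modulo $p$. Put $D=S\sd tS$ and $D'=S'\sd tS'$. The layers of $D$ are $D_{ty}=S_{ty}\sd S_y$. So $D$ is empty exactly when $S$ is $p$-rational, and
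\begin{equation}\label{eq:D}
D\subseteq S^{[p]}\times(\Z_p\setminus\{0\})\subseteq L\times(\Z_p\setminus\{0\}).
\end{equation}
The same statements hold for $D'$ and $S'$. By Lemma \ref{lem:schur} and Observation \ref{obs:basic} we have $D\to D'$, so these two sets are both empty or both nonempty.

\medskip
\textit{Case 1: $D$ and $D'$ are empty.} Then $S$ and $S'$ are $p$-rational, so $S^{[p]}=S_0\sd S_1$ and $(S')^{[p]}=S'_0\sd S'_1$. These are subsets of $L$, and the first is carried to the second. By \eqref{eq:ind} we get $lS_0\sd lS_1=S'_0\sd S'_1$, that is,
$$
lS_0\sd S'_0=lS_1\sd S'_1 .
$$
The left side is the layer $E_0$, and the right side is $E_y$ for every $y\ne0$. So all layers of $E$ are equal, which means that $E+e_p=E$.

\medskip
\textit{Case 2: $D$ and $D'$ are nonempty.} Put $M=L\times\Z_p$. By \eqref{eq:D} we have $\langle L\cup D\rangle=M=\langle L\cup D'\rangle$, so $\sigma(M)=M$ by Observation \ref{obs:basic}. The restriction $\sigma|_M$ carries $S\cap M$ to $S'\cap M$, and it permutes the cosets of $L$ because $L\to L$. The set $S\cap M$ is not $p$-rational, because $\varnothing\ne D\subseteq M$.

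By Lemma \ref{lem:burnside}, $\sigma|_M$ multiplies the $\Z_p$-coordinate by a nonzero constant. Evaluating at $e_p$ shows that this constant is $l_p$. Hence for each $y\in\Z_p$ it carries $L\times\{y\}$ to $L\times\{ly\}$. Intersecting with $S\cap M$ and $S'\cap M$, we see that it carries
$$
(S_y\cap L)\times\{y\}\qquad\text{to}\qquad(S'_{ly}\cap L)\times\{ly\}.
$$
Now $(R\times\{y\})^{[p]}=R$ for every $R\subseteq L$. So Lemma \ref{lem:schur}, applied in $M$, shows that $\sigma|_M$ carries $S_y\cap L$ to $S'_{ly}\cap L$. Then so does $\sigma|_L$, and \eqref{eq:ind} gives $l(S_y\cap L)=S'_{ly}\cap L$ for all $y$. This says that $l(S\cap M)=S'\cap M$, so $E\cap M=\varnothing$.

Finally, $S\setminus M$ and $S'\setminus M$ are unions of cosets of $\Z_p$, because $S^{[p]}$ and $(S')^{[p]}$ lie in $L$. The same is then true of $E=l(S\setminus M)\sd(S'\setminus M)$. This proves \eqref{eq:goal}.
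\end{proof}

\section{Main results}\label{sec:main}

Throughout this section $n$ is square-free and $\Gamma=\Cay(\Z_n,S)$ is connected and nonbipartite. Let $m$ be the odd part of $n$, so that $2\Z_n$ is the subgroup of order $m$. Put
$$
G=\Z_n\times\Z_2,\qquad T=S\times\{1\},\qquad a=(0,1),
$$
and let $V$ be the Sylow $2$-subgroup of $G$. Then $|V|\le4$, and we may identify $G$ with $V\times\prod_{p\mid m}\Z_p$.

The double cover of $\Gamma$ is $\Cay(G,T)$. It is bipartite, with \textit{sides} $\Z_n\times\{0\}$ and $\Z_n\times\{1\}$. It is connected, because $\Gamma$ is connected and has an odd cycle. So each of its automorphisms preserves or exchanges the sides. The following criterion is known; compare \cite[Theorem 1.1]{HK}.

\begin{obs}\label{obs:unstable}
$\Gamma$ is unstable if and only if some automorphism of $\Cay(G,T)$ fixes $0$ and moves $a$.
\end{obs}

\begin{proof}
An element of $\Aut(\Gamma)\times\Aut(K_2)$ which fixes $0$ also fixes $a$. Conversely, suppose that every automorphism fixing $0$ fixes $a$, and let $\tau$ be any automorphism. For each $u\in G$ the automorphism $w\mapsto\tau(u+w)-\tau(u)$ fixes $0$, so $\tau(u+a)=\tau(u)+a$. As $\tau$ preserves or exchanges the sides, it has the form $(x,i)\mapsto(\alpha(x),i+\varepsilon)$ with $\varepsilon\in\Z_2$ constant. Then $\alpha\in\Aut(\Gamma)$, so $\tau\in\Aut(\Gamma)\times\Aut(K_2)$.
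\end{proof}

The next lemma does the job for which \cite{Bychawski} invokes the structure theorem of \cite{HK}.

\begin{lem}\label{lem:sylow}
Suppose that $(S\cap2\Z_n)+h\ne S\cap2\Z_n$ for all nonzero $h\in2\Z_n$. If an automorphism $\sigma$ of $\Cay(G,T)$ fixes $0$ and moves $a$, then $|V|=4$ and $\sigma(V)=V$.
\end{lem}

\begin{proof}
For each prime $p\mid m$ put $L_p=\langle T^{[p]}\rangle$. Its order is prime to $p$, and $\sigma(L_p)=L_p$ by Lemma \ref{lem:schur} and Observation \ref{obs:basic}.

Let $P\le2\Z_n$ be the subgroup of order $p$. By hypothesis, some coset $x+P\subseteq2\Z_n$ meets both $S$ and its complement. We may choose its representative $x$ to have order prime to $p$. Then $(x,1)\in T^{[p]}$, and so $a=m\cdot(x,1)\in L_p$.

Let $W$ be the intersection of all the $L_p$, with $W=G$ if $m=1$. No odd prime divides $|W|$, so $W\le V$. Moreover $\sigma(W)=W$ and $a\in W$. Thus $W$ contains the three distinct elements $0$, $a$ and $\sigma(a)$. It follows that $|V|=4$ and $W=V$.
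\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $n=2m$ and $V=\{0,a,b,a+b\}$, where $b=(m,0)$.

\medskip
$(\Rightarrow)$: Suppose that $\Gamma$ is unstable and that i fails. By Observation \ref{obs:unstable} some automorphism $\sigma$ of $\Cay(G,T)$ fixes $0$ and moves $a$. By Lemma \ref{lem:sylow} we have $\sigma(V)=V$. Since $\sigma$ fixes $0$, it preserves the sides. Hence it fixes $b$ and exchanges $a$ with $a+b$.

The group automorphism $\beta(x,i)=(x+im,i)$ of $G$ acts on $V$ in the same way. So $\beta\circ\sigma$ fixes $V$ pointwise, and it carries $T$ to $\beta(T)=(S+m)\times\{1\}$. Theorem \ref{thm:multiplier} gives a positive integer $l$, coprime to $|G|=2n$, with $lT=(S+m)\times\{1\}$. Thus $lS=S+m$, which is ii.

\medskip
$(\Leftarrow)$: This direction is due to Wilson \cite{Wilson}. By Observation \ref{obs:unstable} it suffices to exhibit an automorphism of $\Cay(G,T)$ which fixes $0$ and moves $a$.

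If i holds, add $(h,0)$ to each vertex $(x,i)$ with $x+i$ odd, and fix all other vertices. As $h$ is even, this is a permutation. It fixes $0$, moves $a$ and preserves the sides. Consider two vertices $(x,0)$ and $(x',1)$. If $x'-x$ is odd, this difference is unchanged. If it is even, it changes by $\pm h$, which does not affect membership in $S$. So the permutation is an automorphism.

If ii holds, the group automorphism $(x,i)\mapsto(lx+im,i)$ moves $a$ and maps $T$ to $(lS+m)\times\{1\}=T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wilson}]
Let $\Gamma$ be non-trivially unstable. Distinct vertices have distinct neighbourhoods, so $S+h\ne S$ for all $h\ne0$. If $n$ were odd, we would have $2\Z_n=\Z_n$ and $|V|=2$, contradicting Observation \ref{obs:unstable} and Lemma \ref{lem:sylow}. So $n$ is even, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
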